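# Sharp spectral asymptotics and finite spectra for consecutive permutation patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrenborg and Jung expand weighted consecutive-pattern sums in the eigenvalues of an integral operator, with error $O(r^n)$ for each fixed $r$. We prove a uniform, quantitative expansion for all weights, together with the optimal bound on the number of eigenvalues. Truncating the expansion gives a superexponentially small error with optimal exponent. We obtain an equation for the spectrum of every weight, with multiplicities. We also characterize the finite spectra of positive weights, and the finite spectra with a dominant eigenvalue that arise from pattern avoidance.

## 1. Setting and results

Fix $m\ge1$, a weight $w:\mathfrak S_{m+1}\to\mathbb C$, and boundary weights $\kappa,\mu:\mathfrak S_m\to\mathbb C$. We evaluate these functions on sequences of distinct reals through their order patterns. A *window* is a block of $m+1$ consecutive entries. Put

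$$a_n=\frac1{n!}\sum_{\pi\in\mathfrak S_n}\mu(\pi_{n-m+1},\dots,\pi_n)\Big(\prod_{i=1}^{n-m}w(\pi_i,\dots,\pi_{i+m})\Big)\kappa(\pi_1,\dots,\pi_m)\qquad(n\ge m),$$

$$b_n=\frac1{n!}\sum_{\pi\in\mathfrak S_n}\ \prod_{i=1}^{n}w(\pi_i,\dots,\pi_{i+m})\qquad(n\ge m+1,\ \text{indices mod } n).$$

Avoiding a set of consecutive patterns corresponds to a weight $w$ with values in $\{0,1\}$. On $L^2([0,1]^m)$ define

$$(Tf)(x_1,\dots,x_m)=\int_0^1w(t,x_1,\dots,x_m)\,f(t,x_1,\dots,x_{m-1})\,dt .$$

Then $a_n=\int\mu\,T^{n-m}\kappa$. The operator $T^m$ is Hilbert–Schmidt, so the non-zero spectrum of $T$ consists of eigenvalues $\lambda_1,\lambda_2,\dots$. We list them with algebraic multiplicity. For $R\ge2$ let

$$N(R)=\#\{k:|\lambda_k|\ge1/R\},\qquad \Phi_m(R)=R^m(\log R)^{m-1}.$$

### Previous results

- Ehrenborg, Kitaev and Perry [EKP, Theorem 1.1] for avoidance, and Ehrenborg and Jung [EJ, Theorem 2.1] for real weights, proved $a_n=\sum_{|\lambda|>r}c_\lambda\lambda^n+O(r^n)$. Here $r$ is fixed and is not the modulus of an eigenvalue, and the eigenvalues in the sum are assumed simple. There is no control of the implied constant as $r\to0$. Their Hilbert–Schmidt estimate gives $\sum|\lambda_k|^{2m}<\infty$, hence $N(R)=o(R^{2m})$.
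- For descent weights, [EJ, Section 4] gives an equation for the spectrum. Related explicit formulas for descent words are due to Basset [Ba] and Luck [Lu].
- Ehrenborg [E, Theorem 3.2] gives $b_n=\sum\lambda_k^n$ under the hypothesis that the series converges absolutely. He asks whether $\sum|\lambda_k|^m$ always converges.
- In [EKP], the only known avoidance problem with finite, non-empty non-zero spectrum is the one that forbids nothing. A weight with exactly one non-zero eigenvalue appears in [EJ]. That paper asks whether exactly two can occur. It also asks whether integer sequences with finite spectrum always have the smallest possible error term.

To my knowledge these are the best general results available.

### New results

**Theorem 1 (uniform expansion).** For all $w,\kappa,\mu$ there are a constant $C$ and polynomials $Q_\lambda$, one for each distinct non-zero eigenvalue and of degree less than its multiplicity, such that the following hold.

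(a) $N(R)\le C\,\Phi_m(R)$ for all $R\ge2$.

(b) For every $R\ge2$ there is $R'\in[R,2R]$ such that, for all $n\ge m$,
$$\Big|a_n-\sum_{|\lambda|>1/R'}Q_\lambda(n)\lambda^n\Big|\le e^{C\Phi_m(R)}R^{-n}.$$

(c) For all large $n$, a suitable truncation to the $O(n)$ largest eigenvalues has error at most
$$\big(C(\log n)^{m-1}/n\big)^{n/m}.$$
If the spectrum is finite, this bound holds for the sum over all non-zero eigenvalues.

If $w,\kappa,\mu$ depend only on comparisons of entries at most $d$ positions apart, where $1\le d\le m$, then $m$ can be replaced by $d$ in all three bounds.

Removing the simplicity hypothesis is routine. The content of Theorem 1 lies in the bounds. Descent weights are the case $d=1$, where $O(n)$ eigenvalues determine $n!\,a_n$ up to $O(C^n)$.

**Theorem 2 (spectral equation).** For every weight and every $n\ge m+1$, the series $\sum_k\lambda_k^n$ converges absolutely to $b_n$. Consequently
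$$D(z)=\exp\Big(-\sum_{n>m}b_nz^n/n\Big)$$
extends to an entire function whose zeros, with multiplicity, are exactly the numbers $1/\lambda_k$.

**Theorem 3 (sharpness).**

(a) For every $m\ge1$ there is a weight with values in $\{1,2\}$ such that $N(R)\ge c\,\Phi_m(R)$ for some $c>0$ and all large $R$. In particular, $\sum|\lambda_k|^m=\infty$.

(b) For every $m\ge2$ there are positive integer weights $w,\kappa,\mu$ whose only non-zero eigenvalue is the simple eigenvalue $2$, and for which
$$\limsup_{n\to\infty}\ n^{1/m}\,|a_n-Q_2\,2^n|^{1/n}>0 .$$

Thus Theorem 1(a) is optimal, including the logarithm, and Ehrenborg's question has a negative answer. The power of $n$ in Theorem 1(c) is also optimal. The error in the integer $n!\,a_n$ can be as large as $c^n\,n!^{\,1-1/m}$, so the error-term question of [EJ] has a negative answer too.

Say that a weight *realizes* $\Lambda$ if $\Lambda$ is its set of non-zero eigenvalues.

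**Theorem 4 (finite spectra).** Let $\Lambda\subset\mathbb C\setminus\{0\}$ have $k\ge1$ elements, and put
$$p(z)=\prod_{\lambda\in\Lambda}(1-\lambda z)=\sum_i p_iz^i.$$

(a) Some weight on $\mathfrak S_{k+1}$ realizes $\Lambda$. It can be taken real if $p$ is real.

(b) Some strictly positive weight realizes $\Lambda$ if and only if $p$ is real, $\Lambda$ has a unique element $\rho$ of maximal modulus, and $\rho>0$.

(c) Suppose $\Lambda$ has a unique element $\rho$ of maximal modulus. Then $\Lambda$ is realized by avoiding a non-empty set of consecutive patterns if and only if $0<\rho<1$, $p\in\mathbb Q[z]$, and
$$\operatorname{ord}_\ell(p_i)>-\frac{i}{\ell-1}\qquad\text{for all primes }\ell\text{ and all } i\ge1. \tag{1}$$

(d) For every $k\ge1$, some positive integer weight on $\mathfrak S_3$ has exactly $k$ non-zero eigenvalues. For every $k\ge3$, some avoidance problem has exactly $k$.

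In all these constructions the non-zero eigenvalues are simple.

For example, give $123,132,213,231,312,321$ the weights $4,12,1,14,1,2$. The non-zero eigenvalues are then exactly $2\pm\sqrt2$, which answers the two-eigenvalue question of [EJ].

Parts (b) and (c) are analogues of the inverse spectral problem of Boyle and Handelman [BH] for non-negative matrices. Their results are not used here.

## 2. Standard tools

Write $s_k(X)$ for the singular values of $X$, and $\nu(s;X)=\#\{k:s_k(X)>s\}$.

**(F1)** Ky Fan's inequalities [GK, Chapter II] state that both $\nu(s+t;X+Y)$ and $\nu(st;XY)$ are at most $\nu(s;X)+\nu(t;Y)$. Also $s_k(UXU')\le\|U\|\|U'\|s_k(X)$.

**(F2)** If $S$ is trace class with eigenvalues $\sigma_k$, then $\operatorname{tr}S=\sum\sigma_k$ (Lidskii), and $\det(I-\zeta S)=\prod(1-\zeta\sigma_k)$ is entire. Both $|\det(I-\zeta S)|$ and $\|\det(I-\zeta S)(I-\zeta S)^{-1}\|$ are at most $\prod(1+|\zeta|s_k(S))$. See [GK, Chapters III–V, especially Theorem V.5.1].

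**(F3)** There is an absolute constant $c$ with the following property. If $f$ is entire, $f(0)=1$ and $R>0$, then on some circle $|z|=R'$ with $R'\in[R,2R]$,
$$\log|f(z)|\ge-c\log\max_{|\zeta|=4eR}|f(\zeta)|.$$
This is Cartan's minimum modulus estimate [Le, Chapter I, Theorem 11], applied with exceptional discs whose radii sum to at most $R/4$.

**(F4)** Suppose the power sums of a multiset of non-zero numbers converge absolutely for $n\ge n_0$. Then these power sums determine the multiset. Indeed, their generating function is $\sum_\lambda(\lambda z)^{n_0}/(1-\lambda z)$, whose poles and residues give the numbers and their multiplicities.

## 3. Proofs of Theorems 1 and 2

In this section we allow $w$ to take values in $q\times q$ matrices, with $\kappa$ a column and $\mu$ a row. Later windows multiply on the left, the definition of $b_n$ includes a matrix trace, and $T$ acts on $\mathbb C^q$-valued functions. This generality is needed only for the last assertion of Theorem 1.

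We also need discretizations. Let $\varphi$ be either the identity or $x\mapsto\lfloor Mx\rfloor$ for a positive integer $M$. Define $T_\varphi$ like $T$, but compute patterns after applying $\varphi$. In a tie, the earlier entry counts as smaller. All constants below are independent of $\varphi$.

**Lemma 5.** For $R\ge2$ we have $\nu(R^{-m};T_\varphi^m)\le C\Phi_m(R)$.

*Proof.* Let $V_\varphi$ be the operator on $L^2[0,1]$ with kernel $\mathbf 1[\varphi(t)\le\varphi(x)]$. For the identity this is the Volterra operator $V$, and
$$s_k(V)=\frac{2}{(2k-1)\pi}\le\frac1k.$$
Otherwise $V_\varphi=EVE+E/(2M)$, where $E$ is the rank-$M$ orthogonal projection onto step functions. Hence $s_k(V_\varphi)\le2/k$ in all cases.

The number of $j$-tuples of positive integers with product at most $y$ is $\Theta(y(\log y)^{j-1})$. It follows that
$$\nu(1/y;V_\varphi^{\otimes j})\le Cy(\log y)^{m-1}\qquad(y\ge2,\ 0\le j\le m). \tag{2}$$

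The kernel of $T_\varphi^m$ is the product of the weights of the $m$ windows of $(t_1,\dots,t_m,x_1,\dots,x_m)$. It depends only on the pattern of $t$, the pattern of $x$, and the bits $\mathbf 1[\varphi(t_i)\le\varphi(x_j)]$. Every function of finitely many bits is a polynomial in them. So each matrix entry of the kernel is a finite linear combination, with coefficients independent of $\varphi$, of kernels
$$\mathbf 1_\sigma(t)\,\mathbf 1_\tau(x)\prod_{(i,j)\in G}\mathbf 1[\varphi(t_i)\le\varphi(x_j)].$$
Here $\mathbf 1_\sigma$ and $\mathbf 1_\tau$ are indicators of patterns, and $G\subseteq\{1,\dots,m\}^2$.

Since $\tau$ fixes the order of the $x_j$, for each $i$ we need only keep the condition involving the smallest $x_j$. Grouping the remaining conditions by $j$ turns the product into
$$\prod_{j\in J}\mathbf 1\big[\varphi(\max_{i\in I_j}t_i)\le\varphi(x_j)\big],$$
where the sets $I_j$ are non-empty and **pairwise disjoint**. The corresponding operator is $U_1V_\varphi^{\otimes|J|}U_2^*$, where
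$$(U_1g)(x)=\mathbf 1_\tau(x)\,g\big((x_j)_{j\in J}\big),\qquad (U_2g)(t)=\mathbf 1_\sigma(t)\,g\big((\max_{i\in I_j}t_i)_{j\in J}\big).$$

Clearly $\|U_1\|\le1$. For uniformly random $t$, the maxima are independent and have densities bounded by $|I_j|$. Thus $\|U_2\|^2\le\prod|I_j|$. The lemma now follows from (2) and (F1). ∎

### Theorem 1(a)–(c)

Put $S=T_\varphi^{2m}$ and $n_S(t)=\nu(t^{-2m};S)$. By Lemma 5 and (F1), $n_S(t)\le C\Phi_m(t)$ for $t\ge2$. Since $\|T_\varphi\|\le\max\|w\|$, the function $n_S$ vanishes near $0$, uniformly in $\varphi$. The operator $S$ is trace class, and for $R\ge2$,
$$\sum_k\log\big(1+R^{2m}s_k(S)\big)=\int_0^\infty\frac{2mR^{2m}\,n_S(t)}{t\,(t^{2m}+R^{2m})}\,dt\le C\Phi_m(R).$$
The last bound follows by splitting the integral at $t=R$.

Let $\Delta(z)=\det(I-z^{2m}S)$. By (F2), for $|z|\le R$,
$$|\Delta(z)|\le e^{C\Phi_m(R)},\qquad\|\Delta(z)(I-z^{2m}S)^{-1}\|\le e^{C\Phi_m(R)}. \tag{3}$$
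We have $\Delta(z)=\prod_k\big(1-(\lambda_k(T_\varphi)z)^{2m}\big)$. Jensen's formula on $|z|=2R$ therefore proves (a), **uniformly for all $T_\varphi$**.

Now take $T_\varphi=T$, and use
$$(I-zT)^{-1}=\Big(\sum_{j<2m}z^jT^j\Big)(I-z^{2m}S)^{-1}.$$
By (3) and (F3), there is a circle $|z|=R'\in[R,2R]$ on which $\|(I-zT)^{-1}\|\le e^{C\Phi_m(R)}$. The function
$$F(z)=\sum_{n\ge m}a_nz^n=z^m\int\mu\,(I-zT)^{-1}\kappa$$
obeys the same bound on that circle, after increasing $C$.

The function $F$ is meromorphic. Its poles lie among the points $1/\lambda$ and have order at most the multiplicity of $\lambda$. Define $Q_\lambda$ by
$$Q_\lambda(n)\lambda^n=-\operatorname{Res}_{z=1/\lambda}F(z)z^{-n-1}.$$
The residue theorem on $|z|=R'$ gives (b).

For (c), take $R=(n/(\log n)^{m-1})^{1/m}$. Then $\Phi_m(R)\le n$ and $N(2R)=O(n)$, so (b) gives the stated error. If the spectrum is finite, all non-zero eigenvalues are included once $n$ is large. ∎

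### Theorem 2

For $n\ge2m$, the operator $T^n=T^mT^{n-m}$ is a product of two Hilbert–Schmidt integral operators. If their kernels are $K_1$ and $K_2$, its trace is
$$\iint\operatorname{tr}K_1(x,y)K_2(y,x)\,dx\,dy=b_n.$$
So (F2) gives $b_n=\sum\lambda_k^n$ for $n\ge2m$.

To reach all $n\ge m+1$, let $T_M$ be the discretization with $M$ cells. The finite-dimensional space of functions constant on grid cubes is invariant under $T_M$ and contains the range of $T_M^m$. Thus the non-zero eigenvalues of $T_M$ are those of a finite transfer matrix. The trace of the $n$th power of this matrix is the average cyclic weight of a word in $\{0,\dots,M-1\}^n$. For fixed $n$, a random such word has a repeated letter with probability $O(1/M)$. Hence
$$\sum_k\lambda_k(T_M)^n\longrightarrow b_n\qquad(M\to\infty,\ n\ge m+1).$$

Order the eigenvalues by decreasing modulus, and pad the list with zeros. The uniform version of (a) gives $|\lambda_k(T_M)|\le Ck^{-1/(m+1/2)}$. Pass to a subsequence along which $\lambda_k(T_M)\to\lambda_k'$ for every $k$. Dominated convergence gives $\sum(\lambda'_k)^n=b_n$, with absolute convergence, for all $n\ge m+1$.

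By (F4) with $n_0=2m$, the non-zero $\lambda'_k$ form the same multiset as the $\lambda_k$. This proves the trace formula. Near $z=0$ it gives
$$D(z)=\prod_k(1-\lambda_kz)\exp\Big(\sum_{j=1}^m\frac{(\lambda_kz)^j}{j}\Big),$$
and the right side is a convergent Weierstrass product. ∎

### The last assertion of Theorem 1

Let $d<m$ and $h=m-d$. Encode a permutation by the word of its consecutive patterns of length $d+1$. By hypothesis, $\kappa$ and $\mu$ are functions of $h$ letters, and $w$ is a function of $h+1$ letters. Give unrealizable words weight zero.

Take basis vectors $e_u$ indexed by words $u$ of length at most $h$ over the alphabet $\mathfrak S_{d+1}$. Define
$$W(\sigma)e_u=\begin{cases}e_{u\sigma},&|u|<h-1,\\ \kappa(u\sigma)\,e_{u\sigma},&|u|=h-1,\\ w(u\sigma)\,e_{u'},&|u|=h,\end{cases}$$
where $u'$ is $u\sigma$ with its first letter deleted. Use the initial vector $e_\emptyset$. Let the final row send $e_u$ to $\mu(u)$ if $|u|=h$, and to zero otherwise.

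This matrix weight on $\mathfrak S_{d+1}$ has the same $a_n$ for $n\ge m$. It also has the same $b_n$ for $n>m$. Indeed, a product of $n$ of these matrices maps every basis vector to a multiple of $e_u$, where $u$ consists of the last $h$ letters read. Its diagonal entry at $u$ is the original cyclic weight.

By Theorem 2 and (F4), the two operators have the same non-zero eigenvalues and multiplicities. Now apply (a)–(c) to $W$. ∎

## 4. A solvable family of weights

From now on all weights are scalar. Splitting a permutation at its minimum to obtain a differential equation is a classical method. Elizalde and Noy [EN] used it for consecutive patterns. See [ES] for Riccati equations in the cyclic case, and [FL] for parabolic cylinder functions in length three. The following family is designed so that the coefficients of the equation can be chosen freely.

For $0\le j<m$ choose functions $f_j,g_j:\mathfrak S_j\to\mathbb C$, with mean values $A_j,B_j$. Here $\mathfrak S_0$ consists of the empty permutation. For $\sigma\in\mathfrak S_{m+1}$ define
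$$w(\sigma)=\begin{cases}f_{|X|}(X),&\sigma=1\,X\,2\,Y,\\ g_{|X|}(X),&\sigma=Y\,2\,X\,1,\\ 1,&\text{if the entry }1\text{ is neither first nor last.}\end{cases}\tag{4}$$
The words $X$ and $Y$ may be empty. Extend the two sequences by
$$A_n=B_n=\frac1n\sum_{i+j=n-1}A_iB_j\qquad(n\ge m). \tag{5}$$

**Lemma 6.** For $n\ge m$ we have $b_{n+1}=A_n$.

*Proof.* For uniform $x\in(0,1)^n$, let $c_n$ be the mean of the product of the weights of all windows of $(0,x_1,\dots,x_n,0)$. Since $n\ge m$, no window contains both zeros.

Cut a cyclic arrangement of $n+1$ numbers at its minimum. Windows containing the minimum in their interior have weight $1$. Hence $b_{n+1}=c_n$.

Write $x=(X,y,Y)$, where $y$ is the minimum, $|X|=i$ and $|Y|=j$. The index $i$ is uniform on $\{0,\dots,n-1\}$. Given $i$, the patterns of $X$ and $Y$ are independent and uniform. A window that contains no zero and has $y$ in its interior has weight $1$. The other windows form two disjoint groups:

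- the first window, together with all windows inside $(0,X,y)$;
- the last window, together with all windows inside $(y,Y,0)$.

If $i<m$, the first group is a single window. Its two smallest entries are $0$ and $y$, so its weight is $f_i(X)$. If $i\ge m$, the group consists of the windows of $(0,X,y)$, in which $y$ acts as a zero, so its mean weight is $c_i$. In both cases its weight depends only on the pattern of $X$.

The second group is symmetric, with $g_j$ in place of $f_i$. Induction using (5) gives $c_n=A_n=B_n$. ∎

Let $\Lambda=\{\lambda_1,\dots,\lambda_k\}$ and $p$ be as in Theorem 4. Put $z_i=1/\lambda_i$ and
$$r(z)=-\frac{p'(z)}{p(z)}=\sum_i\frac1{z_i-z}=\sum_{j\ge0}r_jz^j,\qquad r_j=\sum_i\lambda_i^{j+1}.$$
Since $p$ is squarefree, there is a unique polynomial $\eta$ of degree less than $k$ with $\eta p'\equiv p''\pmod p$. It is real if $p$ is real, and rational if $p$ is rational.

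**Lemma 7.** Let $u,v$ be polynomials with $u+v\equiv\eta\pmod p$. Put $A=r+u$ and $B=r+v$. Then $A'-AB$ is a polynomial. Suppose
$$m>\max(\deg u,\deg v),\qquad m\ge\deg(A'-AB)+2.$$
Then any weight (4) whose means $A_j,B_j$, for $j<m$, are the Taylor coefficients of $A,B$ realizes $\Lambda$ with simple eigenvalues.

*Proof.* Since $r'-r^2=-p''/p$,
$$A'-AB=\frac{(u+v)p'-p''}{p}+u'-uv, \tag{6}$$
which is a polynomial. The degree conditions show that the Taylor coefficients of $A$ and $B$ satisfy (5), and that $A_n=r_n$ for $n\ge m$. Lemma 6 gives $b_n=\sum_i\lambda_i^n$ for $n>m$. Apply Theorem 2 and (F4). ∎

Unless stated otherwise, we take $f_j$ and $g_j$ to be constant.

## 5. Proof of Theorem 3

**(a)** Let $w(\sigma)=2$ if $\sigma_1<\sigma_{m+1}$, and $w(\sigma)=1$ otherwise. The $i$th window of $(t_1,\dots,t_m,x_1,\dots,x_m)$ starts at $t_i$ and ends at $x_i$. Hence $T^m=K^{\otimes m}$, where
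$$Kf(x)=\int_0^xf+\int_0^1f .$$

For $j\ge1$ put $\zeta_j=\log2+2\pi \mathrm i j$. Then $Ke^{\zeta_jx}=\zeta_j^{-1}e^{\zeta_jx}$ and $|\zeta_j|\le7j$. The tensor products of these exponentials are linearly independent eigenfunctions of $T^m$. For large $R$ we therefore have
$$N(R)\ge\#\{(j_1,\dots,j_m):j_1\cdots j_m\le(R/7)^m\}\ge c\,\Phi_m(R).$$
Convergence of $\sum|\lambda_k|^m$ would force $N(R)=o(R^m)$, so this series diverges.

**(b)** Take $p=1-2z$, so that $\eta=0$. Take $u=0$ and $v=\sum_{j<m}v_jz^j$, where
$$v_j=1-2^{j+1}\quad(j\le m-2),\qquad v_{m-1}=\sum_{j=0}^{m-2}(2^{j+1}-1)2^{m-1-j}>0 .$$
Then $v(1/2)=0$, and the polynomial (6) has degree $m-2$. So Lemma 7 applies with this $m$. The resulting weight has positive integer values, and $B_j=1$ for $j\le m-2$.

Let $\kappa=1$ and $\mu(x_1,\dots,x_m)=w(x_1,\dots,x_m,0)$. Then $a_n$ is the mean weight of $(x_1,\dots,x_n,0)$. Set $a_n=1$ for $0\le n<m$. Splitting at the minimum as in Lemma 6 gives
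$$na_n=\sum_{i+j=n-1}a_iB_j$$
for $n\ge m$. This identity also holds for $1\le n<m$, because then every term equals $1$. Therefore
$$\sum_{n\ge0}a_nz^n=\exp\int_0^zB=\frac{e^{H(z)}}{1-2z},\qquad H(z)=\int_0^zv .$$

So $Q_2=e^{H(1/2)}$, and the errors $a_n-Q_22^n$ are the Taylor coefficients of
$$\frac{e^{H(z)}-e^{H(1/2)}}{1-2z}.$$
This function is entire, of order $m$ and type $v_{m-1}/m$. The coefficient formula for the type [Le, Chapter I, Theorem 2] gives
$$\limsup_n n^{1/m}|a_n-Q_22^n|^{1/n}=(e\,v_{m-1})^{1/m}>0.\qquad∎$$

## 6. Proof of Theorem 4

### Part (a)

Take $u=0$ and $v=\eta$. The polynomial (6) has degree at most $k-2$, so Lemma 7 applies with $m=k$. The example after Theorem 4 is the case $p=1-4z+2z^2$, where $\eta=2z-2$. ∎

### An interpolation lemma

Assume that $p$ is real. Call a real power series $Y=\sum Y_jz^j$ *admissible* if $Y-r$ is a polynomial congruent to $\eta/2$ modulo $p$. For such $Y$, Lemma 7 applies with $A=B=Y$ and all large $m$.

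The constant term in the Laurent expansion of $r$ at $z_i$ is
$$-\frac{p''(z_i)}{2p'(z_i)}=-\frac{\eta(z_i)}2.$$
Hence a real rational function $Y$ is admissible exactly when its only finite poles are the $z_i$ and
$$Y(z)=\frac1{z_i-z}+O(z-z_i)\qquad\text{at each }z_i. \tag{7}$$

**Lemma 8.** Suppose $p$ is real and $\lambda_1=\rho>0$, with $|\lambda_i|<\rho$ for $i\ge2$. For every integer $J\ge0$ there is an admissible $Y$ with
$$Y_j=0\quad(j<J),\qquad \tfrac12\rho^{j+1}\le Y_j\le(J+2)\rho^{j+1}\quad(j\ge J).$$

*Proof.* The function
$$U(z)=\rho^{J+1}z^J\Big(\frac1{1-\rho z}+J\Big)$$
satisfies (7) at $z_1$. Its coefficients are $0$ for $j<J$, then $(J+1)\rho^{J+1}$ for $j=J$, and $\rho^{j+1}$ for $j>J$. If $k=1$, take $Y=U$.

Otherwise put $\tilde p=p/(1-\rho z)$ and $\theta=\max_{i\ge2}|\lambda_i|<\rho$. For $L>J$ we look for $Y$ in the form
$$Y=U+\frac{z^L(1-\rho z)h_L(z)}{\tilde p(z)},$$
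with $h_L$ a polynomial. Condition (7) still holds at $z_1$. At $z_i$, for $i\ge2$, it says that $h_L$ has the same value and first derivative as the locally holomorphic function
$$z^{-L}\,\frac{\tilde p(z)}{1-\rho z}\Big(\frac1{z_i-z}-U(z)\Big).$$

These data are $O(L\theta^L)$ and are symmetric under conjugation. Hermite interpolation gives a real $h_L$ of degree less than $2k-2$ with coefficients $O(L\theta^L)$.

The $j$th coefficient of $1/\tilde p$ is $O(\rho^j)$. So the $j$th coefficient of $Y-U$ vanishes for $j<L$, and is $O(L(\theta/\rho)^L\rho^j)$ uniformly for $j\ge L$. Taking $L$ large proves the lemma. ∎

### Part (b)

For sufficiency, apply Lemma 8 with $J=0$, and then Lemma 7. All values of the weight (4) are positive.

Conversely, let $w>0$. The spectrum is closed under conjugation, so $p$ is real. The kernel of $T^m$ is bounded above and below by positive constants. By Jentzsch's theorem, the spectral radius of such an integral operator is a positive, algebraically simple eigenvalue, and all other eigenvalues have smaller modulus. Thus $T$ has a unique eigenvalue $\rho$ of maximal modulus. Theorem 2 gives $b_{n+1}/b_n\to\rho$, so $\rho>0$. ∎

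### Part (c)

For each prime $\ell$, fix an extension of $\operatorname{ord}_\ell$ to the algebraic numbers. For $p\in\mathbb Q[z]$, condition (1) is equivalent to
$$\operatorname{ord}_\ell(\lambda)>-\frac1{\ell-1}\qquad\text{for all }\ell\text{ and all }\lambda\in\Lambda. \tag{8}$$
Indeed, (8) implies (1) because the $p_i$ are, up to sign, elementary symmetric functions of $\Lambda$. If (1) holds and $\lambda$ violates (8), then every $p_i\lambda^{-i}$ with $i\ge1$ has positive valuation. This contradicts $1+\sum_{i\ge1}p_i\lambda^{-i}=0$.

We use Legendre's formula
$$\operatorname{ord}_\ell(n!)=\frac{n-s_\ell(n)}{\ell-1},$$
where $s_\ell(n)$ is the sum of the base-$\ell$ digits of $n$.

**Necessity.** By Theorem 2, $b_n=\sum c_i\lambda_i^n$ for $n>m$, where the positive integers $c_i$ are the multiplicities. Since $b_n\ge0$ and $b_{n+1}/b_n\to\rho$, we have $\rho>0$. Disjoint windows have independent patterns, so
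$$b_n\le\Big(1-\frac1{(m+1)!}\Big)^{\lfloor n/(m+1)\rfloor}.$$
Thus $\rho<1$.

The series $\sum_{n>m}b_nz^n$ has rational coefficients and is a rational function with reduced denominator $p$. Hence $p\in\mathbb Q[z]$.

For large $n$, the numbers
$$n!\,b_{n-h}=\sum_i\lambda_i^{-h}\,c_i\,n!\,\lambda_i^n\qquad(0\le h<k)$$
are integers. Inverting this fixed Vandermonde system shows that $\operatorname{ord}_\ell(n!\lambda_i^n)$ is bounded below. For $n=\ell^e-1$ this valuation equals
$$n\Big(\operatorname{ord}_\ell(\lambda_i)+\frac1{\ell-1}\Big)-e.$$
Letting $e\to\infty$ proves (8).

**Sufficiency.** We first record a consequence of (8).

> $(*)$ If a sequence of rational numbers has the form $t_n=\sum_i\gamma_i\lambda_i^n$ with fixed algebraic $\gamma_i$, then $n!\,t_n\in\mathbb Z$ for all large $n$.

For all but finitely many primes, every $\gamma_i$ and $\lambda_i$ has non-negative valuation. For each remaining prime, (8) and Legendre's formula give $\operatorname{ord}_\ell(n!\lambda_i^n)\to\infty$. This proves $(*)$.

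We now construct an admissible series whose $j$th coefficient lies in $[0,1]\cap\frac1{j!}\mathbb Z$ for every $j$. Let $J$ be large, and take $Y$ from Lemma 8. Round its coefficients down:
$$\hat Y_j=\lfloor j!\,Y_j\rfloor/j!.$$
For large $j$ we have $Y_j=r_j$, so by $(*)$ only finitely many coefficients change. Thus
$$\delta=\eta/2-(\hat Y-r)$$
is a polynomial with rational coefficients, and $\delta\equiv Y-\hat Y\pmod p$. Consequently
$$\max_i|\delta(z_i)|\le\varepsilon_J:=\max_i\sum_{j\ge J}\frac{|z_i|^j}{j!},$$
and $\varepsilon_J\to0$ as $J\to\infty$.

We restore admissibility by a correction in high degree. Let $\delta_n\in\mathbb Q[z]$ be the polynomial of degree less than $k$ with $z^n\delta_n\equiv\delta\pmod p$. Equivalently, $\delta_n(z_i)=\delta(z_i)\lambda_i^n$ for all $i$. By Lagrange interpolation, each coefficient of $\delta_n$ is a sequence of the form in $(*)$. Each has modulus at most $C\varepsilon_J\rho^n$, where $C$ depends only on $\Lambda$.

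Choose $n\ge J$ so large that $n!\,\delta_n\in\mathbb Z[z]$, and put
$$Y^*=\hat Y+z^n\delta_n .$$
Then $Y^*$ is admissible, $j!\,Y_j^*\in\mathbb Z$ for all $j$, and $Y^*_j=0$ for $j<J$. For $j\ge J$,
$$|Y_j^*-Y_j|\le\frac1{j!}+C'\varepsilon_J\rho^{j+1},$$
where $C'$ depends only on $\Lambda$. If $J$ was chosen large enough, the right side is at most $\frac12\rho^{j+1}$ for all $j\ge J$, and also $(J+3)\rho^{J+1}\le1$. Lemma 8 then gives $0\le Y_j^*\le1$ for all $j$.

Finally, let $f_j=g_j$ be the indicator of any subset of $\mathfrak S_j$ with $j!\,Y_j^*$ elements. The weight (4) takes values in $\{0,1\}$, and for large $m$ it realizes $\Lambda$ by Lemma 7. Some pattern is forbidden, because $Y_0^*=0$. ∎

### Part (d)

The Hermite polynomial $\mathrm{He}_k$ has integer coefficients and $k$ distinct real zeros $h_i$, placed symmetrically about $0$. It satisfies $y''-xy'+ky=0$. Choose a rational $c>\max h_i$, and put
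$$p(z)=\mathrm{He}_k(z-c)/\mathrm{He}_k(-c).$$
Then $(z-c)p'-p''=kp$. So Lemma 7 applies with $u=0$, $v=z-c$ and $m=2$. The weights are
$$w(123)=r_0,\quad w(132)=r_1,\quad w(321)=r_0-c,\quad w(231)=r_1+1,\quad w(213)=w(312)=1 .$$

The non-zero eigenvalues are the $k$ positive numbers $1/(c+h_i)$. As $c$ decreases to $\max h_i$, their sum $r_0$ tends to infinity. For $c$ close enough to $\max h_i$, all six weights are therefore positive rationals. Multiplying by a common denominator makes them integers and only rescales the spectrum.

For avoidance, let $k\ge3$ and
$$p=1-z^{k-1}/2-z^k/4.$$
Condition (1) holds. The unique positive root of $p$ exceeds $1$, and by the triangle inequality every other root has larger modulus. The only non-zero root of $p'$ is $-2(k-1)/k$. This is a non-integral rational number, so it is not a root of the monic integer polynomial $-4p$. Hence $p$ is squarefree, and part (c) applies. ∎

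## 7. Remaining questions

We have not determined whether the logarithm in Theorem 1(c) is necessary. Theorem 4(c) does not cover avoidance spectra with several eigenvalues of maximal modulus.
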